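\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Extensions of Coxeter parking spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parking space of an irreducible finite Coxeter group extends to every irreducible finite Coxeter group that contains it as a maximal parabolic subgroup. In type $A$ this is a theorem of Berget and Rhoades. In type $B$ we show, for all $n$ and $m$, that the representation of the hyperoctahedral group $B_n$ on $\C[\Z_m^n]$ extends to $B_{n+1}$, as conjectured by Adams, Dorsam, Levitsky and Mann, and we compute the characters of our extensions. For odd $m$ the representation even extends to $B_{n+2}$, while for $m=3$ and $n\geq 3$ it does not extend to $B_{n+3}$. We also give type-independent constructions that extend rational parking spaces by one and by two simple reflections.
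\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible Weyl group with root lattice $Q$ and Coxeter number $h$. Haiman \cite{Hai94} introduced the action of $W$ on $Q/(h+1)Q$ as the analogue of the action of $S_n$ on parking functions. The resulting representation, now called the \emph{parking space} of $W$, has a counterpart for every finite Coxeter group. It arises in the study of diagonal coinvariants \cite{Gor03}, rational Cherednik algebras \cite{BEG03}, affine Weyl groups \cite{Som97}, and noncrossing partitions \cite{ARR15}.

\medskip

In type $A$ the parking space has more symmetry than its definition suggests. Berget and Rhoades \cite{BR14} showed that the parking space of $S_n$ is the restriction of a representation of $S_{n+1}$. Konvalinka and Tewari \cite{KT21} found an elementary source for such symmetry. They append to a parking function one more coordinate, chosen so that all the coordinates have a prescribed sum modulo $n+1$, and obtain a set on which $S_{n+1}$ acts. The type $A$ picture was developed further in \cite{KST21,RRT23}, and Woodruff \cite{Woo26} treated bipartite parking functions. Much less is known for other Coxeter groups. Adams, Dorsam, Levitsky and Mann \cite{ADLM26} took up type $B$, where the parking space is $\C[\Z_{2n+1}^n]$. They conjectured that $\C[\Z_m^n]$ extends from $B_n$ to $B_{n+1}$ for all $n$ and $m$, and proved this for $m=3$ and for $n\leq 2$.

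\medskip

In this article we prove their conjecture and settle the corresponding question for the parking spaces of all finite Coxeter groups; see Theorems~\ref{thm:B} and~\ref{thm:all}. The main tool is the extra coordinate of Konvalinka and Tewari. In type $B$ it cannot be attached to the points of $\Z_m^n$, since sign changes do not preserve sums. We attach it instead to a basis of eigenvectors of the sign changes. For a general group, the sum of the coordinates is replaced by the degree in a graded model of the parking space. Sorting by degree in this way has a classical precedent in the description of the Lie representation by Kra\'skiewicz and Weyman \cite{KW01}. The graded model also carries an action of $\slt$, which gives us a second step of extension, comparable to the known extension of the regular representation of $S_n$ to $S_{n+2}$ \cite{Mat96}.

\section{Background}

We refer to \cite{GP00} for finite Coxeter groups and their characters. Representations are complex and finite-dimensional. A representation of a subgroup of $\Gamma$ \emph{extends} to $\Gamma$ if it is isomorphic to the restriction of a representation of $\Gamma$. We write $\Z_m$ for the integers modulo $m$, and $[n]$ for $\{1,\dots,n\}$.

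\subsection{Parking spaces}
Let $W$ be a finite Coxeter group of rank $r$ with reflection representation $V$, and let $V^w$ be the fixed space of $w\in W$. A \emph{parabolic subgroup of corank $k$} is a subgroup $W'$ generated by all but $k$ of the simple reflections. It is \emph{maximal} if $k=1$. If $V'$ denotes its reflection representation, then
\begin{equation}\label{eq:split}
\Res_{W'}V\cong V'\oplus\C^k,
\end{equation}
with $W'$ acting trivially on $\C^k$.

\medskip

Call a positive integer $b$ \emph{admissible} for $W$ if it is coprime to the Coxeter number of every irreducible component of $W$, and congruent to $\pm1$ modulo every label greater than $3$ in the Coxeter diagram. For Weyl groups the second condition follows from the first. If $W$ is irreducible, then $h+1$ is admissible.

\begin{theorem}[\cite{BEG03,Rou08}]\label{thm:cherednik}
If $b$ is admissible for $W$, then there is a graded representation $L=\bigoplus_{d\geq0}L_d$ of $W$ such that
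\begin{equation}\label{eq:graded}
\sum_{d\geq 0}q^d\tr(w\mid L_d)=\frac{\det_V(1-q^bw)}{\det_V(1-qw)}\qquad(w\in W).
\end{equation}
Moreover, $L$ carries an action of $\slt$ that commutes with $W$, and for which $L_d$ is the weight space of weight $d-r(b-1)/2$.
\end{theorem}

\noindent For irreducible $W$, the space $L$ is the simple quotient of the polynomial representation of the rational Cherednik algebra at the parameter $b/h$. See \cite{BEG03} for the action of $\slt$ and the case $b\equiv1\pmod h$, and \cite[Section~5.2.4]{Rou08} for general $b$. The congruence condition ensures that no Galois twist appears in the numerator of \eqref{eq:graded}. For reducible $W$ one takes a tensor product. Further accounts of \eqref{eq:graded} are in \cite{IO15,TW26}.

\medskip

We write $\rho_{W,b}$ for $L$ with its grading forgotten, and call it a \emph{rational parking space}. Letting $q\to1$ shows that its character is
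\[
w\mapsto b^{\dim V^w}.
\]
In particular $\rho_{W,b}\otimes\rho_{W,b'}\cong\rho_{W,bb'}$. For Weyl groups we have $\rho_{W,b}\cong\C[Q/bQ]$; see \cite{Hai94,Som97}. The parking space of an irreducible group $W$ is $\rho_W\coloneqq\rho_{W,h+1}$.

\subsection{Signed permutations}\label{sec:signed}
The group $B_n$ is generated by $S_n$ and the sign changes $t_1,\dots,t_n$. We view it as the subgroup of $B_{n+1}$ that fixes the last coordinate. A cycle of a signed permutation is \emph{positive} or \emph{negative} according as it carries an even or an odd number of signs.

Let $\rho_{n,m}$ be the representation of $B_n$ on $\C[\Z_m^n]$, where $t_i$ negates the $i$th coordinate. For odd $m$, the trace of an element with $\ell$ positive cycles is $m^{\ell}$, and $\ell=\dim V^w$. Hence $\rho_{n,2n+1}\cong\rho_{B_n}$, and $\rho_{n,2n-1}$ restricts to $\rho_{D_n}$.

\medskip

Let $U=\C[\Z_m]$, so that $\rho_{n,m}\cong U^{\otimes n}$. Negation is an involution of $U$ whose fixed space has dimension $a\coloneqq\lfloor m/2\rfloor+1$. Fix a basis $u_0,\dots,u_{m-1}$ of $U$ consisting of eigenvectors, and let $\varepsilon(x)\in\{\pm1\}$ be the eigenvalue of $u_x$. For odd $m$ we may take $\varepsilon(x)=(-1)^x$. In the basis
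\[
u_{\mathbf x}\coloneqq u_{x_1}\otimes\dots\otimes u_{x_n}
\]
of $U^{\otimes n}$, the group $S_n$ permutes the entries of $\mathbf x$, and $t_i$ multiplies $u_{\mathbf x}$ by $\varepsilon(x_i)$.

\medskip

The irreducible representations of $B_n$ are indexed by pairs of partitions $(\lambda,\mu)$ of total size $n$. Restriction to $B_{n-1}$ removes one box from $\lambda$ or from $\mu$ in all possible ways. By Schur--Weyl duality, the multiplicity of $(\lambda,\mu)$ in $\rho_{n,m}$ is
\begin{equation}\label{eq:schurweyl}
s_\lambda(1^a)\,s_\mu(1^{m-a}),
\end{equation}
where $s_\lambda(1^a)$ is the Schur polynomial in $a$ variables evaluated at $(1,\dots,1)$.

\section{Main results}

For $c\in\Z_m$, define
\[
\tau_{n,m,c}\coloneqq\operatorname{span}\{u_{\mathbf x}: \mathbf x\in\{0,\dots,m-1\}^{n+1},\ x_1+\dots+x_{n+1}\equiv c \pmod m\}.
\]
This is a subspace of $U^{\otimes(n+1)}$ of dimension $m^n$. For example, when $n=1$ and $m=3$, the three spaces have bases indexed by
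\[
\{00,12,21\},\qquad\{01,10,22\},\qquad\{02,11,20\}.
\]
With $\varepsilon(x)=(-1)^x$, the first two are sums of the trivial and the reflection representation of $B_2$, and the third is a sum of three linear characters. On each of them $t_1$ has the eigenvalues $1,1,-1$, as it does on $\C[\Z_3]$.

\medskip

Our first result proves the conjecture of \cite{ADLM26}, and goes one step further when $m$ is odd. Put $P(z)\coloneqq\sum_{x=0}^{m-1}\varepsilon(x)z^x$.

\begin{theorem}\label{thm:B}
Let $n,m\geq1$.
\begin{enumerate}
\item For every $c\in\Z_m$, the space $\tau_{n,m,c}$ is a representation of $B_{n+1}$ whose restriction to $B_n$ is isomorphic to $\rho_{n,m}$. If $w\in B_{n+1}$ has positive cycles of lengths $\lambda_1,\dots,\lambda_\ell$ and negative cycles of lengths $\mu_1,\dots,\mu_k$, and $d\coloneqq\gcd(m,\lambda_1,\dots,\lambda_\ell)$, then
\[
\tr(w\mid\tau_{n,m,c})=m^{\ell-1}\sum_{\zeta^d=1}\zeta^{-c}\prod_{j=1}^kP(\zeta^{\mu_j}).
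\]
\item If $m$ is odd, then $\rho_{n,m}$ extends to $B_{n+2}$.
\end{enumerate}
\end{theorem}

\noindent By restriction, the parking space of $D_n$ extends to $D_{n+2}$. In Section~\ref{sec:limits} we show that $B_{n+2}$ cannot be replaced by $B_{n+3}$. We also show that, in contrast with type $A$, the action on the set $\Z_m^n$ usually does not extend.

\medskip

For odd $m$, the vector $u_{\mathbf x}$ transforms like a monomial with exponent vector $\mathbf x$, and $\sum_i x_i$ is the degree of that monomial. This suggests what to do in general. Let $b$ be admissible for $W$, and let $L$ be as in Theorem~\ref{thm:cherednik}. For $j\geq1$ let $M_j$ be the multiplicity space in $L$ of the irreducible $\slt$-module of dimension $j$. For $c\in\Z_b$, define the representations
\[
\tau_{W,b,c}\coloneqq\bigoplus_{d\equiv c\ (\mathrm{mod}\ b)}L_d
\qquad\text{and}\qquad
\sigma_{W,b}\coloneqq\bigoplus_{i\geq1}M_{ib}^{\oplus i}
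\]
of $W$.

\begin{theorem}\label{thm:uniform}
Let $W'$ be a parabolic subgroup of a finite Coxeter group $W$, and let $b$ be admissible for both $W$ and $W'$.
\begin{enumerate}
\item If $W'$ has corank one, then $\Res_{W'}\tau_{W,b,c}\cong\rho_{W',b}$ for every $c\in\Z_b$.
\item If $W'$ has corank two, then $\Res_{W'}\sigma_{W,b}\cong\rho_{W',b}$.
\end{enumerate}
\end{theorem}

\noindent The extensions do not depend on $W'$. For instance, $\tau_{E_7,13,c}$ and $\sigma_{E_8,13}$ both restrict to the parking space of $E_6$.

\medskip

For the parking space itself we have $b=h'+1$, where $h'$ is the Coxeter number of $W'$. This number need not be admissible for $W$, and in type $A$ it never is when $W'$ is irreducible and maximal. Our last main result says that the conclusion holds nevertheless.

\begin{theorem}\label{thm:all}
Let $W$ be an irreducible finite Coxeter group, and let $W'$ be an irreducible maximal parabolic subgroup. Then the parking space $\rho_{W'}$ extends to $W$.
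\end{theorem}

\noindent The proof is in Section~\ref{sec:remaining}. It uses the classification of finite Coxeter groups and, for the single pair $A_7\subset E_8$, the character table of $E_8$.

\section{Restrictions and characters}

Both constructions rest on the following lemma.

\begin{lemma}\label{lem:divide}
Let $\Gamma'\subseteq\Gamma$ be finite groups, and let $b\geq1$.
\begin{enumerate}
\item Let $L$ and $L'$ be $\Z$-graded representations of $\Gamma$ and $\Gamma'$ such that
\[
\Res_{\Gamma'}L_d\cong\bigoplus_{x=0}^{b-1}L'_{d-x}\qquad(d\in\Z).
\]
Then $\bigoplus_{d\equiv c\ (\mathrm{mod}\ b)}L_d$ restricts to $L'$ for every $c$.
\item Let $L$ be a representation of $\Gamma$ with a commuting action of $\slt$, with weight spaces $L[j]$ and multiplicity spaces $M_j$. Let $L'=\bigoplus_{j\in\Z}L'[j]$ be a graded representation of $\Gamma'$ such that
\[
\Res_{\Gamma'}L[j]\cong\bigoplus_{|k|<b}L'[j-k]^{\oplus(b-|k|)}\qquad(j\in\Z).
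\]
Then $E\coloneqq\bigoplus_{i\geq1}M_{ib}^{\oplus i}$ restricts to $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $e$ there is exactly one $x\in\{0,\dots,b-1\}$ with $e+x\equiv c\pmod b$. Thus each $L'_e$ is counted exactly once in (1).

\medskip

For (2) we work in representation rings, which are torsion-free. The representation theory of $\slt$ gives $L[-j]=L[j]$, and $M_j=L[j-1]-L[j+1]$ for $j\geq1$. Use the last formula to define $M_j$ for all $j\in\Z$. Then $M_{-j}=-M_j$, and so
\[
2E=\sum_{i\in\Z}i\,M_{ib}.
\]
Put $M'_j\coloneqq L'[j-1]-L'[j+1]$. The hypothesis gives
\[
\Res_{\Gamma'}M_{ib}=\sum_{j\in\Z}\max(0,\,b-|ib-j|)\,M'_j.
\]
If $j=ub+v$ with $0\leq v<b$, then
\[
\sum_{i\in\Z}i\cdot\max(0,\,b-|ib-j|)=u(b-v)+(u+1)v=j.
\]
Therefore
\[
2\Res_{\Gamma'}E=\sum_{j}jM'_j=\sum_j\big((j+1)-(j-1)\big)L'[j]=2L'.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:B}}
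Permutations preserve the sum of the entries of $\mathbf x$, and sign changes multiply $u_{\mathbf x}$ by scalars. Hence $\tau_{n,m,c}$ is stable under $B_{n+1}$. The last entry of $\mathbf x$ is determined by the others, which are arbitrary. So deleting it defines a linear isomorphism $\tau_{n,m,c}\to U^{\otimes n}$, and this map commutes with $S_n$ and with $t_1,\dots,t_n$.

\medskip

We compute the character by reducing to a linear congruence, as in \cite{KT21}. The vector $u_{\mathbf x}$ contributes to the trace of $w$ exactly when $\mathbf x$ is constant on the cycles of $w$. Let $f_i$ be its value on the $i$th positive cycle, and $g_j$ its value on the $j$th negative cycle. The contribution is $\prod_j\varepsilon(g_j)$, and the constraint is
\[
\sum_i\lambda_if_i+\sum_j\mu_jg_j\equiv c\pmod m.
\]
Detecting this congruence with roots of unity, we find that the trace is
\[
\frac1m\sum_{\zeta^m=1}\zeta^{-c}\prod_{i=1}^{\ell}\Big(\sum_{f=0}^{m-1}\zeta^{\lambda_if}\Big)\prod_{j=1}^kP(\zeta^{\mu_j}).
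\]
The first product equals $m^\ell$ if $\zeta^d=1$, and vanishes otherwise. This proves (1).

\medskip

Now let $m$ be odd. The two eigenspaces of negation on $U$ have dimensions $(m+1)/2$ and $(m-1)/2$. Let $\slt$ act irreducibly on each nonzero eigenspace. This action commutes with negation, and the weights of $U$ are the $m$ consecutive integers
\[
-\tfrac{m-1}{2},\ -\tfrac{m-3}{2},\ \dots,\ \tfrac{m-1}{2},
\]
each occurring once. So the weight $k$ occurs in $U\otimes U$ with multiplicity $\max(0,m-|k|)$. The diagonal action of $\slt$ on $L=U^{\otimes(n+2)}$ commutes with $B_{n+2}$, and $B_n$ acts trivially on the last two factors. Lemma~\ref{lem:divide}(2) therefore applies with $b=m$ and $L'=U^{\otimes n}$, and proves (2). \qed

\subsection*{Proof of Theorem~\ref{thm:uniform}}
Let $W'$ have corank $k$. Let $L$ and $L'$ be the graded representations that Theorem~\ref{thm:cherednik} attaches to $(W,b)$ and $(W',b)$. By \eqref{eq:split} and \eqref{eq:graded}, every $w\in W'$ satisfies
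\begin{equation}\label{eq:factor}
\sum_dq^d\tr(w\mid L_d)=(1+q+\dots+q^{b-1})^k\sum_dq^d\tr(w\mid L'_d).
\end{equation}
For $k=1$ this is the hypothesis of Lemma~\ref{lem:divide}(1).

For $k=2$, multiply \eqref{eq:factor} by $q^{-r(b-1)/2}$. On the left, this replaces degrees by weights. On the right, the factor $q^{-(r-2)(b-1)/2}$ does the same for $L'$, and what remains is
\[
q^{-(b-1)}(1+q+\dots+q^{b-1})^2=\sum_{|j|<b}(b-|j|)q^j.
\]
This is the hypothesis of Lemma~\ref{lem:divide}(2). \qed

\begin{example}
By \eqref{eq:graded} and Solomon's theorem \cite{Sol63}, the invariants of $L$ have Hilbert series $\prod_i(1-q^{b+e_i})/(1-q^{e_i+1})$, where the $e_i$ are the exponents of $W$. For $W=E_7$ and $b=13$ this is
\[
\frac{(1-q^{20})(1-q^{22})(1-q^{24})(1-q^{26})(1-q^{30})}{(1-q^2)(1-q^6)(1-q^8)(1-q^{10})(1-q^{12})}.
\]
The value at $q=1$ is $715$, and the value at every other $13$th root of unity is $0$. So each extension $\tau_{E_7,13,c}$ of the parking space of $E_6$ contains the trivial representation $715/13=55$ times.
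\end{example}

\subsection{Two obstructions}\label{sec:limits}
We first show that a third step is not possible in general.

\begin{proposition}\label{prop:three}
For $n\geq3$, the representation $\rho_{n,3}$ does not extend to $B_{n+3}$.
\end{proposition}

\begin{proof}
By \eqref{eq:schurweyl}, the multiplicity of $(\lambda,\mu)$ in $\rho_{n,3}$ is $s_\lambda(1,1)s_\mu(1)$. In particular, $\alpha=((1,1),(n-2))$ occurs exactly once. Suppose that an extension exists, and let $\beta$ be an irreducible constituent of it whose restriction contains $\alpha$. Then $\beta$ is obtained from $\alpha$ by adding three boxes. The multiplicity of $\alpha$ in the restriction of $\beta$ is the number of orders in which these boxes can be removed. If they were shared between the two partitions, there would be at least three orders. So they all belong to the same partition.

Remove two of these boxes in a fixed permissible order, and remove one corner box of the other partition, which is nonempty. The latter removal can be made first, second or last. Hence the restriction of $\beta$ contains at least three copies of some $(\lambda,\mu)$ in which $\lambda$ differs from $(1,1)$ by one box. But then $\lambda$ is $(1)$, $(2,1)$ or $(1,1,1)$, and $s_\lambda(1,1)s_\mu(1)\leq2$. This is a contradiction.
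\end{proof}

\noindent If $3\nmid n$, then $3$ is admissible for both $B_n$ and $B_{n+3}$. Thus Theorem~\ref{thm:uniform} has no analogue in corank three.

\medskip

The extensions in \cite{KT21} come from actions on sets. The next result explains why we had to change basis in type $B$.

\begin{proposition}\label{prop:sets}
Let $n\geq2$, and let $m\geq3$ be odd. If the action of $B_n$ on the set $\Z_m^n$ extends to an action of $B_{n+1}$ on this set, then $2^n$ divides $m-1$. In particular, the action on $\Z_{2n+1}^n$ does not extend for any $n\geq3$.
\end{proposition}

\begin{proof}
Assume that the action extends. For $K\subseteq[n+1]$ put $t_K=\prod_{i\in K}t_i$, and let $T$ be the abelian group formed by these elements. For a point $p$ let $J(p)=\{i\in[n+1]:t_ip=p\}$. This set is constant on $T$-orbits.

If $K\subseteq[n]$, then $t_K$ fixes $p$ if and only if $K\subseteq J(p)$, since both conditions say that the coordinates of $p$ indexed by $K$ vanish. Conjugating by $S_{n+1}$, we see that the same holds for every proper subset $K$ of $[n+1]$. If $t_{[n+1]}$ fixes $p$ and $i\in J(p)$, then $t_{[n+1]\setminus\{i\}}$ fixes $p$, and so $J(p)=[n+1]$. It follows that the $T$-orbit of $p$ has $2^{n+1-|J(p)|}$ elements whenever $J(p)$ is nonempty.

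Let $N_k$ be the number of points $p$ for which $J(p)$ is a given set of size $n+1-k$. By symmetry this does not depend on the set, and we have just shown that $2^k\mid N_k$ for $k\leq n$. Counting the points whose nonzero coordinates occupy $k$ given positions in $[n]$, we get
\[
N_k+N_{k+1}=(m-1)^k\qquad(0\leq k\leq n).
\]
Since $N_1$ is even and $N_0+N_1=1$, we have $N_1=0$ and $N_2=m-1$. As $m-1$ is even, the recurrence shows that $N_k$ is an odd multiple of $m-1$ for $2\leq k\leq n$. Now take $k=n$.
\end{proof}

\section{The remaining pairs}\label{sec:remaining}

To prove Theorem~\ref{thm:all}, we must treat the pairs for which $h'+1$ is not admissible for $W$. Apart from a few immediate cases, they are of two kinds.

\subsection{Quotients of root lattices}
In type $A_{n-1}$, the set of \cite{KT21} with $c=n$ consists of the vectors in $\Z_n^n$ with sum zero, taken up to translation by $(1,\dots,1)$. This is the quotient of the root lattice by $n$ times the weight lattice. In that form the construction makes sense in other types.

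\begin{lemma}\label{lem:lattice}
Let $W$ be a simply laced Weyl group of rank $r$, with root lattice $Q$ and weight lattice $\Lambda$, and put $f=[\Lambda:Q]$. Let $Q'$, $\Lambda'$ and $f'$ be the corresponding data for a maximal parabolic subgroup $W'$. If $\gcd(f,f')=1$, then the $W$-set $Q/f\Lambda$ restricts to the $W'$-set $Q'/fQ'$.
\end{lemma}

\begin{proof}
We have $fQ'\subseteq f\Lambda\subseteq Q$, so the inclusion of $Q'$ in $Q$ induces a $W'$-equivariant homomorphism $Q'/fQ'\to Q/f\Lambda$. Both groups have $f^{r-1}$ elements, and it suffices to prove injectivity.

Let $x\in Q'\cap f\Lambda$. Then $x/f$ lies in the span of $Q'$ and pairs integrally with $Q'$, so $x\in f\Lambda'$. Since $f'\Lambda'\subseteq Q'$, we get $f'x\in fQ'$. As $f'$ is invertible modulo $f$, it follows that $x\in fQ'$.
\end{proof}

The lemma applies to the following pairs.
\[
\begin{array}{c|ccc}
W'\subset W & f & f' & h'+1\\ \hline
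A_{n-1}\subset A_n & n+1 & n & n+1\\
D_5\subset E_6 & 3 & 4 & 3^2\\
A_6\subset E_7 & 2 & 7 & 2^3
\end{array}
\]
In each row $f$ is admissible for $W'$, so $\C[Q/f\Lambda]$ extends $\rho_{W',f}$. In each row $h'+1$ is a power of $f$, so a tensor power of $\C[Q/f\Lambda]$ extends $\rho_{W'}$. The first row is the result of \cite{KT21}.

\subsection{Four sporadic pairs}\label{sec:sporadic}
Here we write the extensions down. As before, $V$ is the reflection representation of $W$. We write $1$ and $\sgn$ for the trivial and the sign representation.

\medskip

\textsf{The pair $A_2\subset H_3$.} On the identity, the reflections and the rotations of $A_2$, the representation $V$ has traces $3,1,0$. So $5V+\sgn$ has traces $16,4,1$, and extends $\rho_{A_2}$.

\medskip

\textsf{The pair $I_2(5)\subset H_3$.} The quotient of $H_3$ by its centre is the alternating group on five letters. Let $F$ be the four-dimensional irreducible representation of this quotient. On the identity, the reflections and the rotations of $I_2(5)$, it has traces $4,0,-1$. So $7F+7\cdot1+\sgn$ has traces $36,6,1$, and extends $\rho_{I_2(5)}$.

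\medskip

\textsf{The pair $A_3\subset H_4$.} Let $R$ be the kernel of the contraction from the Schur functor $\mathbb S_{(2,2)}V$ onto $\Sym^2V$. By \eqref{eq:split}, $V$ restricts to the defining permutation representation of $S_4$. From this and the identity $s_{(2,2)}=(p_1^4+3p_2^2-4p_1p_3)/12$ we obtain the following traces.
\[
\begin{array}{c|rrrrr}
\text{cycle type} & 1111 & 211 & 22 & 31 & 4\\ \hline
V & 4&2&0&1&0\\
\bigwedge^2V & 6&0&-2&0&0\\
R & 10&0&2&-2&0
\end{array}
\]
So $5R+4\bigwedge^2V+12V+2\cdot1+\sgn$ has traces $125,25,5,5,1$, and extends $\rho_{A_3}$.

\medskip

\textsf{The pair $A_7\subset E_8$.} Here $h'+1=9$, so it suffices to extend $\rho_{A_7,3}$ and take the tensor square. On a permutation with $\ell$ cycles, $\rho_{A_7,3}$ has trace $3^{\ell-1}$. By Schur--Weyl duality, the irreducible representation of $S_8$ indexed by $\lambda$ therefore occurs in it $s_\lambda(1,1,1)/3$ times. These numbers form the last row of the table below.

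The other rows give the restrictions to $S_8$ of eight irreducible characters of $E_8$. As usual, $\phi_{d,e}$ has degree $d$ and first appears in $\Sym^eV$. These rows can be checked against the character table of $E_8$ \cite{Fra70}, or against the induction tables in \cite{Alv05}.
\[
\begin{array}{c|cccccccccc}
 & 8 & 71 & 62 & 611 & 53 & 521 & 44 & 431 & 422 & 332\\ \hline
\phi_{1,0}   &1&0&0&0&0&0&0&0&0&0\\
\phi_{8,1}   &1&1&0&0&0&0&0&0&0&0\\
\phi_{84,4}  &2&2&2&0&1&0&0&0&0&0\\
\phi_{160,7} &0&2&2&2&0&1&0&0&0&0\\
\phi_{210,4} &1&3&2&2&1&1&1&0&0&0\\
\phi_{400,7} &2&3&2&1&3&1&2&2&0&0\\
\phi_{448,9} &1&1&3&0&3&2&0&1&1&1\\
\phi_{700,6} &2&4&5&2&4&3&2&2&1&0\\ \hline
\rho_{A_7,3} &15&21&20&7&14&8&5&5&2&1
\end{array}
\]
No other partitions occur. Adding rows shows that
\[
\phi_{1,0}+2\phi_{8,1}+3\phi_{84,4}+\phi_{160,7}+\phi_{210,4}+\phi_{400,7}+\phi_{448,9}+\phi_{700,6},
\]
a character of degree $2187=3^7$, extends $\rho_{A_7,3}$.

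\subsection*{Proof of Theorem~\ref{thm:all}}
The diagram of $W'$ is obtained by deleting a leaf from the diagram of $W$. We go through the possibilities up to diagram automorphisms.

If $W$ has rank two, then $W'=A_1$, and $2\cdot1+\sgn$ is an extension. If $W'=A_{n-1}$ and $W$ is $B_n$ or $D_n$, then forgetting signs is a homomorphism $W\to S_n$ that is the identity on $W'$. In that case every representation of $W'$ extends.

For the following pairs, $h'+1$ is admissible for $W$, and Theorem~\ref{thm:uniform}(1) applies. The first two columns are also covered by Theorem~\ref{thm:B}.
\[
\begin{array}{c|ccccccccc}
W    & B_n & D_n & E_6 & E_7 & E_7 & E_8 & E_8 & F_4 & H_4\\
W'   & B_{n-1} & D_{n-1} & A_5 & D_6 & E_6 & D_7 & E_7 & B_3 & H_3\\ \hline
h    & 2n & 2n-2 & 12 & 18 & 18 & 30 & 30 & 12 & 30\\
h'+1 & 2n-1 & 2n-3 & 7 & 11 & 13 & 13 & 19 & 7 & 11
\end{array}
\]

The only other pairs are the three that follow Lemma~\ref{lem:lattice} and the four of Section~\ref{sec:sporadic}. \qed

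\section{A generalization to wreath products}

The proof of Theorem~\ref{thm:B}(1) uses only that the sign changes act diagonally. We record what it gives in general.

\begin{theorem}\label{thm:wreath}
Let $A$ be a finite abelian group, and let $U$ be a nonzero representation of $A$. Then the representation $U^{\otimes n}$ of $A\wr S_n$ extends to $A\wr S_{n+1}$.
\end{theorem}

\begin{proof}
Choose a basis $u_0,\dots,u_{m-1}$ of $U$ consisting of common eigenvectors of $A$. Consider the span of the $u_{\mathbf x}\in U^{\otimes(n+1)}$ for which $\sum_i x_i\equiv0\pmod m$. It is stable under $A^{n+1}$ and under $S_{n+1}$. Deleting the last tensor factor maps it isomorphically onto $U^{\otimes n}$, and commutes with $A\wr S_n$.
\end{proof}

For example, let $A$ be the group of $e$th roots of unity, acting on $U=\C[z]/(z^m)$ by scaling $z$, where $m\equiv1\pmod e$. The identity has trace $m$ on $U$, and every other element has trace $1$. Hence $U^{\otimes n}$ has character $w\mapsto m^{\dim(\C^n)^w}$. Its restriction to the complex reflection group $G(e,p,n)$ is a generalized parking space in the sense of Ito and Okada \cite{IO15}. By Theorem~\ref{thm:wreath}, it extends to $G(e,p,n+1)$.

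\section{Final remarks}

Proposition~\ref{prop:sets} concerns isomorphisms of sets with a group action. It leaves open whether $\rho_{B_n}$ is linearly isomorphic to the restriction of some permutation representation of $B_{n+1}$. In type $A$, both a permutation model \cite{KT21} and a polynomial model \cite{BR14} of the extension are available.

\medskip

Our proof of Theorem~\ref{thm:B}(2) needs $m$ to be odd, since it uses an action of $\slt$ on $U$ whose weights are $m$ consecutive integers. We have not determined for which even $m$ the representation $\rho_{n,m}$ extends to $B_{n+2}$ for all $n$.

\medskip

Finally, the statement of Theorem~\ref{thm:all} is independent of type, but its proof is not. It would be interesting to have a single construction that includes Theorem~\ref{thm:uniform}(1), Lemma~\ref{lem:lattice}, and the four sporadic pairs.

\end{document}
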